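\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\rc}{\mathit{rc}}
\newcommand{\sg}{\mathit{sg}}
\newcommand{\X}{\mathcal{X}}

\title{Tight Bounds for Excluding a Rainbow Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Protopapas, Thilikos, and Wiederrecht proved that a $q$-colorful graph with no rainbow $K_t$ as a colorful minor has a vertex set whose torso excludes a clique of order $\mathsf{poly}(qt)$ and whose deletion leaves only components that miss a color. We replace the polynomial by $(q+1)t$. For every $q\ge3$ we show that no value below $(q+1)(t-1)$ is possible, so the bound is optimal up to a shift of $t$ by one.

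We also improve their theorem on segregated grids. If all $(q,k)$-segregated grids are excluded, then the torso treewidth is at most $6f(24q^2k)$, where $f$ is the optimal function in the Grid Theorem. This is polynomial in $q$ and $k$, whereas their bound is $k^{2^{O(q)}}$.
\end{abstract}

\section{Introduction}

A structure theorem turns the absence of a minor into a decomposition, and its usefulness depends on the size of the constants involved. For problems with terminals, such as \textsc{Steiner Tree}, the excluded pattern should also record where the terminals lie. Protopapas, Thilikos, and Wiederrecht \cite{PTW} introduced \emph{colorful minors} for this purpose. They proved three structure theorems, for the exclusion of rainbow cliques, of segregated grids, and of rainbow grids.

Their proofs go through the Graph Minor Structure Theorem or the Flat Wall Theorem, and the resulting bounds are large. We give direct proofs of the first two theorems. For rainbow cliques we also give an almost matching construction.

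\subsection{Our results}

\paragraph{Colorful graphs.}
We use the terminology of \cite{PTW}. A \emph{$q$-colorful graph} $(G,\chi)$ consists of a graph $G$ and a map $\chi\colon V(G)\to2^{[q]}$. It is \emph{rainbow} if every vertex has all $q$ colors. A vertex set is \emph{restricted} if some color of $[q]$ does not occur on it. We call $(H,\psi)$ a \emph{colorful minor} of $(G,\chi)$ if $G$ has a minor model of $H$ in which, for every $v\in V(H)$, all colors of $\psi(v)$ occur on the branch set of $v$.

For $X\subseteq V(G)$, the graph $\torso(G,X)$ arises from $G[X]$ by making the neighborhood of each component of $G-X$ a clique. We call $X$ a \emph{modulator} if all components of $G-X$ are restricted.

\paragraph{Rainbow cliques.}
Let $\rc(q,t)$ be the least $p$ such that every $q$-colorful graph with no rainbow $K_t$ as a colorful minor has a modulator with a $K_p$-minor-free torso. Theorem~1.2 of \cite{PTW} gives $\rc(q,t)\in\mathsf{poly}(qt)$, by way of near embeddings with parameters of order $(qt)^{2300}$. Our upper bound holds for an arbitrary excluded pattern.

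\begin{theorem}\label{thm:upper}
Let $(H,\psi)$ be a $q$-colorful graph on $t\ge1$ vertices and let $z=\sum_{v\in V(H)}|\psi(v)|$. For every $q$-colorful graph $(G,\chi)$ one of the following holds:
\begin{enumerate}
\item $(H,\psi)$ is a colorful minor of $(G,\chi)$, or
\item there is a modulator $X$ such that $\torso(G,X)$ is $K_{z+t}$-minor-free and each component of $G-X$ has fewer than $z$ neighbors.
\end{enumerate}
\end{theorem}

For the rainbow $K_t$ we have $z+t=(q+1)t$. The coefficient $q+1$ cannot be lowered, even if we exclude only the edgeless rainbow graph on $t$ vertices.

\begin{theorem}\label{thm:lower}
For all $q\ge3$ and $t\ge2$ there is a $q$-colorful graph such that
\begin{enumerate}
\item it has no $t$ disjoint connected subgraphs each containing all colors, and
\item the torso of every modulator has a clique minor of order $(q+1)(t-1)-1$.
\end{enumerate}
\end{theorem}

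\begin{corollary}\label{cor:rc}
For all $q\ge3$ and $t\ge2$,
\[(q+1)(t-1)\le\rc(q,t)\le(q+1)t.\]
\end{corollary}

Equivalently, if the torso of every modulator has a $K_h$-minor, then there is a rainbow clique of order $\lfloor h/(q+1)\rfloor$ as a colorful minor. For no $q\ge3$ and no $h$ can this guarantee be raised by two. The rainbow $K_{t-1}$ shows that $\rc(q,t)\ge t$, so $\rc(q,t)\in\Theta(qt)$ also for $q\in\{1,2\}$.

\paragraph{Segregated grids.}
A \emph{$(q,k)$-segregated grid} is a $(qk\times qk)$-grid whose first column is divided into $q$ intervals of $k$ vertices. Each interval has its own color, and all other vertices are uncolored. The \emph{torso treewidth} of $(G,\chi)$ is the least treewidth of the torso of a modulator. Let $\sg(q,k)$ be the largest torso treewidth of a $q$-colorful graph with no $(q,k)$-segregated grid as a colorful minor. Theorem~1.3 of \cite{PTW} gives $\sg(q,k)\in k^{2^{O(q)}}$.

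Let $f(n)$ be the least integer such that every graph of treewidth at least $f(n)$ has an $(n\times n)$-grid minor. It exists by the Grid Theorem \cite{RS5}.

\begin{theorem}\label{thm:grid}
For all $q\ge1$ and $k\ge2$,
\[f(qk)-1\le\sg(q,k)\le6f(24q^2k).\]
\end{theorem}

The lower bound is attained by a rainbow graph of treewidth at least $f(qk)-1$ with no $(qk\times qk)$-grid minor, since its only modulator is the whole vertex set. Thus for fixed $q$ the colorful and the uncolored bounds agree up to constant factors in the argument and in the value.

Chuzhoy and Tan \cite{CT} proved $f(n)\in\widetilde O(n^9)$, and Hajiaghayi \cite{Haj} recently obtained $f(n)\in\widetilde O(n^6)$. The latter gives $\sg(q,k)\in\widetilde O(q^{12}k^6)$.

\subsection{Outline of our approach}

\paragraph{Routing through a clique.}
As in \cite{PTW}, we represent the colors by new vertices, called terminals. Robertson and Seymour \cite{RS13} showed that a clique minor of order about $\frac32|Z|$, well connected to a terminal set $Z$, can join up the classes of any partition of $Z$. Accordingly, the local theorem of \cite{PTW} needs a clique minor of order $\lfloor\frac32qt\rfloor+t$.

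We show that order $|Z|+t$ suffices for $t$ classes. The proof uses the contraction scheme of \cite{RS13} and ends with a new variant of Hall's theorem. We then cut off clique minors one at a time. Each piece that is cut off can route every partition of its boundary, so the clique that replaces it causes no further loss.

\paragraph{Sliding tokens.}
The graphs of Theorem~\ref{thm:lower} are long grids with a few extra edges that allow one path to cross another. Disjoint paths along the grid behave like tokens in a pebble motion puzzle, as studied in \cite{KMS}. The extra edges are spaced so that $q(t-1)-1$ tokens can be permuted freely, which yields the clique minor. The paths needed for $t$ subgraphs containing all colors are slightly more numerous, and those at the borders between colors cannot cross anything.

\subsection{Related work and organization}

For one color, Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis \cite{DH} also give a proof of the clique theorem. Rooted grids were studied by Marx, Seymour, and Wollan \cite{MSW}. Building on this, Hodor, La, Micek, and Rambaud \cite{HLMR} bounded $\sg(1,k)$ by $O(f(O(k^8)))$; see \cite[Theorem~9]{DH}.

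Gorsky, Seweryn, and Wiederrecht \cite{GSW} homogenize flat walls at cost $O(q^4k^6)$. This addresses the source of the exponent $2^{O(q)}$ in \cite{PTW}, although a proof along those lines would need a much larger grid than ours. Polynomial bounds for excluding a rainbow grid with one color are due to Gorsky, Protopapas, and Wiederrecht \cite{GPW}.

Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:clique}, \ref{sec:lower}, and~\ref{sec:grid} prove Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:grid}, respectively. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and branch sets are vertex sets. Two disjoint sets are \emph{adjacent} if an edge joins them.

\paragraph{Separations.}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. If $(A,B)$ and $(C,D)$ are separations, then so are $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$, and the sum of the two orders is unchanged.

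We use Menger's Theorem in the following form. If there are no $s$ disjoint $Y$--$Y'$ paths, then some separation $(A,B)$ of order less than $s$ has $Y\subseteq A$ and $Y'\subseteq B$.

\paragraph{Torsos.}
Given a separation $(A,B)$, let $G_A$ and $G_B$ arise from $G[A]$ and $G[B]$ by making $A\cap B$ a clique. They contain $\torso(G,A)$ and $\torso(G,B)$, so the following applies to them as well.

\begin{observation}\label{obs:trace}
If $D$ is connected in $G$ and meets $X$, then $D\cap X$ is connected in $\torso(G,X)$. If two such sets $D,D'$ are disjoint and adjacent, then $D\cap X$ and $D'\cap X$ are adjacent in $\torso(G,X)$.
\end{observation}
\begin{proof}
The vertices of $X$ on a path of $G$ form a path of the torso. Apply this in $D$ and in $D\cup D'$.
\end{proof}

\paragraph{Attached sets.}
Let $\X$ be a model of a clique or of a grid. The \emph{rows} and \emph{columns} of a grid model are the corresponding unions of branch sets. A separation $(A,B)$ \emph{points to} $\X$ if $B\setminus A$ contains a branch set, in the case of a clique, or a row, in the case of a grid. If the grid is $n\times n$ and the order is less than $n$, then the rows and columns avoiding $A\cap B$ have a connected union. So they all lie in $B\setminus A$ whenever $(A,B)$ points to $\X$.

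A set $Z$ is \emph{attached} to $\X$ if every separation $(A,B)$ with $Z\subseteq A$ that points to $\X$ has order at least $|Z|$.

\paragraph{Terminals.}
To \emph{add a terminal of color $i$} to $(G,\chi)$ is to add a new uncolored vertex adjacent to exactly the vertices of color $i$.

\section{Excluding a rainbow clique}\label{sec:clique}

Let $Z\subseteq V(G)$ and $\lambda\colon Z\to[t]$, where $t\ge1$. A model $(F_1,\dots,F_t)$ of $K_t$ in $G-Z$ \emph{realizes} $\lambda$ if every $u\in Z$ has a neighbor in $F_{\lambda(u)}$. The key result of this section is the following.

\begin{theorem}\label{thm:route}
If $Z$ is attached to a model of $K_p$ in $G$ and $p\ge|Z|+t$, then every map $\lambda\colon Z\to[t]$ is realized in $G$.
\end{theorem}

The complete graph on $|Z|+t-1$ vertices shows that the bound on $p$ is best possible.

\subsection{Routing through a clique minor}

We begin with the variant of Hall's theorem.

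\begin{lemma}\label{lem:hall}
Consider a bipartite graph with sides $Z$ and $Q\ne\emptyset$, a map $\lambda\colon Z\to[t]$, and an integer $d\ge0$. Suppose that
\begin{itemize}
\item[(a)] $|Z\setminus N(y)|+|\lambda(N(y))|+d\le|Q|$ for all $y\in Q$, and
\item[(b)] every $Y\subseteq Z$ satisfies $|N(Y)|\ge|Y|$ or $N(Y)=Q$.
\end{itemize}
Then each $u\in Z$ can be assigned a neighbor $\mu(u)$ so that $\mu(u)=\mu(u')$ implies $\lambda(u)=\lambda(u')$, and $|Q\setminus\mu(Z)|\ge d$.
\end{lemma}

\begin{proof}
We use induction on $|Z|$. If $Z=\emptyset$, then (a) gives $|Q|\ge d$. So let $Z\neq\emptyset$.

\textbf{Case 1:} Some non-empty $Y\subseteq Z$ has $|N(Y)|=|Y|$ and $N(Y)\ne Q$.

By (b) and Hall's theorem, $Y$ can be matched to $N(Y)$. Define $\mu$ on $Y$ by this matching, and delete $Y\cup N(Y)$. The remaining vertices of $Q$ had no neighbors in $Y$, so both sides of (a) drop by $|Y|$. Condition (b) for a set $Y'$ in the new graph follows from (b) for $Y\cup Y'$ in the old one. Now apply induction.

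\textbf{Case 2:} Every non-empty $Y$ with $N(Y)\ne Q$ has $|N(Y)|>|Y|$.

By (b), every vertex of $Z$ has a neighbor. If $|Q|=1$, then (a) forces $\lambda$ to be constant and $d=0$, and we are done.

Otherwise fix $j\in\lambda(Z)$ and choose $x\in Q$ so that $T=N(x)\cap\lambda^{-1}(j)$ is as large as possible. Then $T\neq\emptyset$. Map $T$ to $x$ and delete $T\cup\{x\}$. Condition (b) survives by the assumption of this case.

To check (a), let $y\in Q\setminus\{x\}$. If $T\not\subseteq N(y)$, then the first term of (a) drops. If $T\subseteq N(y)$, then $N(y)\cap\lambda^{-1}(j)=T$ by the choice of $x$, so the second term drops. Neither term increases, and $|Q|$ drops by one. Hence induction applies again.
\end{proof}

\begin{lemma}\label{lem:side}
Let $\X$ be a model of $K_p$ in $G$. Let $(A,B)$ have minimum order among the separations with $Z\subseteq A$ that point to $\X$. Then the sets $F\cap B$, for $F\in\X$, form a model of $K_p$ in $G_B$, and $A\cap B$ is attached to it.
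\end{lemma}

\begin{proof}
Every branch set is equal or adjacent to one inside $B\setminus A$, and so meets $B$. Observation~\ref{obs:trace} gives the model.

Let $(C,D)$ be a separation of $G_B$ with $A\cap B\subseteq C$ and $F\cap B\subseteq D\setminus C$ for some $F\in\X$. Then $F$ avoids $A\cap B$, so $F\subseteq B\setminus A$. Thus $(A\cup C,D)$ is a separation of $G$ that points to $\X$. It has the same order as $(C,D)$, and by minimality this order is at least $|A\cap B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
Let $\X$ be the given model. We use induction on $|V(G)|$ and apply the first of the following cases that holds.

\textbf{Case 1:} Some separation $(A,B)$ of order $|Z|$, with $Z\subseteq A$ and $B\ne V(G)$, points to $\X$.

Put $S=A\cap B$. There are $|Z|$ disjoint $Z$--$S$ paths in $G[A]$. Otherwise Menger's Theorem gives a separation $(C,D)$ of $G[A]$ of order less than $|Z|$ with $Z\subseteq C$ and $S\subseteq D$, and $(C,D\cup B)$ shows that $Z$ is not attached.

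Give each vertex of $S$ the label of the first vertex of its path. By Lemma~\ref{lem:side} and induction, this labeling of $S$ is realized in $G_B$. The realizing model lies in $G[B\setminus A]$. Add each path, without its first vertex, to the branch set with its label. The result realizes $\lambda$.

\textbf{Case 2:} Some edge $uv$ with $v\notin Z$ does not join two distinct branch sets.

Contract $uv$ and call the new vertex $u$. The model $\X$ survives. Suppose $Z$ is no longer attached to it. Undoing the contraction gives a separation $(A,B)$ of $G$ of order at most $|Z|$ that points to $\X$ and has $Z\subseteq A$. Since $Z$ is attached in $G$, the order is exactly $|Z|$ and $u,v\in A\cap B$. As Case~1 fails, $B=V(G)$, and hence $A=Z$. This contradicts $v\notin Z$.

By induction, $\lambda$ is therefore realized in $G/uv$. If $u\notin Z$, undo the contraction inside the branch set containing $u$, if there is one. If $u\in Z$ and $u$ has no neighbor in $F_{\lambda(u)}$ in $G$, then $v$ has one, and we add $v$ to $F_{\lambda(u)}$.

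\textbf{Case 3:} Every edge with an end outside $Z$ joins two distinct branch sets.

Now each branch set is a subset of $Z$ or a single vertex outside $Z$. Let $Q$ be the set of these single vertices. It is a clique, and it contains all neighbors of $Z$ outside $Z$. There are $p-|Q|\le|Z|$ branch sets inside $Z$, so $|Q|\ge t$.

Consider the bipartite graph of the edges between $Z$ and $Q$. Each $y\in Q$ has a neighbor in every branch set inside $Z$, so
\[|Z\setminus N(y)|\le|Z|-(p-|Q|)\le|Q|-t.\]
Thus (a) of Lemma~\ref{lem:hall} holds with $d=t-|\lambda(Z)|$. If $Y\subseteq Z$ and $N(Y)\ne Q$, then $(Z\cup N(Y),V(G)\setminus Y)$ is a separation of order $|Z|-|Y|+|N(Y)|$ that points to $\X$. This gives (b).

Take $\mu$ from Lemma~\ref{lem:hall} and put $F_j=\mu(\lambda^{-1}(j))$ for $j\in\lambda(Z)$. Use distinct vertices of $Q\setminus\mu(Z)$ as the other $d$ branch sets. Since $Q$ is a clique, these sets realize $\lambda$.
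\end{proof}

\subsection{The global structure}

We prove a version of Theorem~\ref{thm:upper} with terminals, which is better suited to induction.

\begin{theorem}\label{thm:ind}
For every graph $G$, every $Z\subseteq V(G)$, and every $\lambda\colon Z\to[t]$ one of the following holds:
\begin{enumerate}
\item $\lambda$ is realized in $G$, or
\item there is a set $X\supseteq Z$ such that $\torso(G,X)$ is $K_{|Z|+t}$-minor-free and each component of $G-X$ has fewer than $|Z|$ neighbors.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $G$ has no $K_{|Z|+t}$-minor, take $X=V(G)$. Otherwise let $\X$ be a model of this clique. The separation $(Z,V(G))$ points to $\X$. Choose $(A,B)$ as in Lemma~\ref{lem:side} and put $S=A\cap B$.

If $|S|=|Z|$, then $Z$ is attached to $\X$ and Theorem~\ref{thm:route} gives the first outcome. So let $|S|<|Z|$. Since $B\setminus A\neq\emptyset$, we may apply induction to $G_A$.

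\textbf{Case 1:} A model $(F_1,\dots,F_t)$ realizes $\lambda$ in $G_A$.

Label $s\in S$ by $j$ if $s\in F_j$, or if $s\in Z$ and $\lambda(s)=j$. Label the rest of $S$ arbitrarily. By Lemma~\ref{lem:side} and Theorem~\ref{thm:route}, this labeling is realized by a model $(F'_1,\dots,F'_t)$ in $G[B\setminus A]$. Whenever $F_j$ meets $S$, replace it by $F_j\cup F'_j$.

Let $e$ be an edge of $G_A$ that is not in $G$. Both ends of $e$ lie in $S$.
\begin{itemize}
\item If $e$ lies inside $F_j$, then both its ends have neighbors in the connected set $F'_j$.
\item If $e$ joins $F_i$ to $F_j$, then it can be replaced by an edge between $F'_i$ and $F'_j$.
\item If $e$ joins $u\in Z$ to $F_{\lambda(u)}$, then $u$ has a neighbor in $F'_{\lambda(u)}$.
\end{itemize}
Hence the new sets realize $\lambda$ in $G$.

\textbf{Case 2:} A set $X\subseteq A$ satisfies the second outcome for $G_A$.

Let $J$ be a component of $G-X$. If $J$ avoids $A$, then $N_G(J)\subseteq S$, and $S$ is a clique of $G_A$ with fewer than $|Z|$ vertices. Otherwise Observation~\ref{obs:trace} shows that $J\cap A$ lies in one component $J'$ of $G_A-X$, and that $N_G(J)\subseteq N_{G_A}(J')$.

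In both cases $N_G(J)$ is a clique of $\torso(G_A,X)$ with fewer than $|Z|$ vertices. Hence $\torso(G,X)\subseteq\torso(G_A,X)$, and $X$ satisfies the second outcome for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $V(H)=[t]$. For every $j\in[t]$ and $i\in\psi(j)$, add a terminal of color $i$ with label $j$. Apply Theorem~\ref{thm:ind} to the resulting graph $G'$ and its set $Z$ of $z$ terminals.

A model realizing the labels lies in $G$ and contains a colorful model of $(H,\psi)$. Otherwise we obtain a set $X'\supseteq Z$, and we put $X=X'\setminus Z$. Then $G-X=G'-X'$ and $\torso(G,X)=\torso(G',X')-Z$. Each component of $G-X$ has fewer than $z$ neighbors in $G'$. It is therefore non-adjacent to some terminal, and it misses the color of that terminal.
\end{proof}

\section{The lower bound}\label{sec:lower}

Fix $q\ge3$ and $t\ge2$, and put
\[r=t-1,\qquad h=(q+1)r-1,\qquad c_0=qh+1.\]
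Let $\ell\ge c_0+h$ be sufficiently large. Start from the grid on the vertices $(x,c)\in[h]\times[\ell]$, with row $1$ at the top and column $1$ on the left. We obtain $(G,\chi)$ by making three additions.
\begin{description}
\item[Colors.] For $i\in[q]$, give color $i$ to the vertices $(1,c)$ with $(q-i)h<c\le(q-i+1)h$. Thus the colors appear in the top row in increasing order from right to left.
\item[Jumps.] If $r\ge2$, join $(ir-1,c)$ to $(ir+1,c)$ for all $i\in[q]$ and $c>c_0$. If $r=1$, instead make every column $c>c_0$ a clique. The new edges are called \emph{jumps}.
\item[Hubs.] Add a clique of $r$ \emph{hubs}, each adjacent to all of column $\ell$.
\end{description}
The next two lemmas prove Theorem~\ref{thm:lower}.

\subsection{A clique minor in every torso}

\begin{lemma}\label{lem:torso}
The torso of every modulator of $(G,\chi)$ has a $K_h$-minor.
\end{lemma}

\begin{proof}
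Put $a=qr-1$. We first find $a$ disjoint and pairwise adjacent paths, each meeting all columns from $c_0$ to $\ell$. If $r=1$, parts of the first $a$ rows will do. Let $r\ge2$.

Place $a$ tokens on distinct rows. A \emph{move} takes one token to an unoccupied row along a vertical edge or a jump. If we perform one move in each of the columns $c_0+1,c_0+2,\dots$, and then continue horizontally, the tokens trace disjoint paths. Vertical moves suffice to reach any placement with the same order of tokens.

We can also exchange the $j$th and $(j+1)$st token from the top, for any $j\in[a-1]$. Choose $i\in[q]$ with $(i-1)r\le j<ir$. Put the first $j$ tokens on rows $ir-j,\dots,ir-1$ and the next one on row $ir$. Put the remaining ones on rows $ir+2,\dots,ir+a-j$. This is possible because $ir-j\ge1$ and $ir+a-j\le a+r=h$. Now move the $j$th token along the jump to row $ir+1$.

Hence some finite sequence of moves brings every two tokens to consecutive rows at some time. For large $\ell$ this gives the required paths. Together with the hubs they form a model $\X$ of $K_h$.

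Let $X$ be a modulator. If some component of $G-X$ has at least $h$ neighbors, then the torso contains $K_h$. Otherwise, by Observation~\ref{obs:trace}, it suffices to show that every $F\in\X$ meets $X$. Suppose that $F$ lies in a component $J$ of $G-X$. Put $S=N(J)$, so that $|S|<h$.

Fix a color $i$. For $x\in[h]$, start at $(1,(q-i+1)h+1-x)$, descend to row $x$, and follow that row to column $\ell$. These $h$ paths are disjoint, so one of them, say $P$, avoids $S$. If $F$ is a hub, then $P$ is adjacent to $F$. Otherwise some column between $c_0$ and $\ell$ avoids $S$, and it meets both $F$ and $P$. In either case $P$ lies in $J$. Thus $J$ contains every color, a contradiction.
\end{proof}

\subsection{Packing subgraphs with all colors}

Let $G_c$ be the subgraph induced by the first $c$ columns. Draw the grid in the usual way, and draw each jump of column $c$ strictly between columns $c-1$ and $c$, apart from its ends. Then $G_c$ is drawn in a rectangle. Call an edge \emph{crossed} if it takes part in a crossing. Both ends of a crossed edge lie in columns with index at least $c_0$. If $r\ge2$, we draw the jumps so that the crossed edges are jumps or horizontal edges in rows divisible by $r$.

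We use the fact that two curves in a rectangle intersect if their ends alternate on its boundary.

\begin{lemma}\label{lem:nopack}
$(G,\chi)$ has no $r+1$ disjoint connected sets each containing all colors.
\end{lemma}

\begin{proof}
Suppose that $F_0,\dots,F_r$ are such sets. In each of them choose one vertex of each color, and call these vertices \emph{roots}. Order the roots from right to left. For $i\in[q-1]$, the \emph{$i$th border pair} consists of the last root of color $i$ and the first root of color $i+1$. Each color has $r+1\ge2$ roots, so the border pairs are disjoint.

A path is \emph{bad} if it lies in one set $F_j$, avoids the hubs, and joins two distinct roots that do not form a border pair. Some $F_j$ contains no hub, and its roots of colors $1$ and $3$ are joined by a bad path. Choose a bad path $P\subseteq G_c$ with $c$ minimum.

Let $u$ be a root in $G_{c-1}$. As $q\ge3$, the set $F_j$ containing $u$ has another root that does not form a border pair with $u$. A path in $F_j$ between these two roots must leave $G_{c-1}$. Hence $F_j$ contains a path $R_u$ from $u$ to column $c$ such that $R_u^\circ$, the path without its last vertex, lies in $G_{c-1}$. By the minimality of $c$,
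\begin{equation}\label{eq:disj}
R_u^\circ\cap R_{u'}^\circ=\emptyset\quad\text{for distinct $u,u'$ that do not form a border pair.}
\end{equation}

\smallskip\noindent\emph{Claim.} If $w\in V(G_{c-1})$ belongs to a border pair, then $R_w$ has no crossed edge.

\smallskip\noindent\emph{Proof of the claim.}
Suppose otherwise. Let $(x,e)$ be the vertex of $R_w$ at which its first crossed edge starts, and let $R$ be the subpath from $w$ to $(x,e)$. Then $c_0\le e<c$. In particular, all roots lie to the left of column $e$. Let $w$ belong to the $i$th border pair.

There are $i(r+1)-1$ roots to the right of this pair, and they include $i-1$ border pairs. Discard one root from each of those pairs. This leaves $ir$ roots $u$. By \eqref{eq:disj}, their paths $R_u^\circ$ are disjoint from each other and from $R_w^\circ$.

Consider the curve that follows $R$ and then runs vertically to $(1,e)$. Its ends alternate with those of $R_u$ on the boundary of the rectangle of $G_c$, so $R_u$ meets this curve. It cannot meet $R$, which has no crossed edge and lies in $R_w^\circ$. Hence $R_u^\circ$ contains a vertex of column $e$ above $(x,e)$. Thus at least $ir$ vertices above $(x,e)$ lie outside $R_w^\circ$.

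Similarly, there are $(q-i)(r+1)-1$ roots to the left of the $i$th border pair, and they include $q-i-1$ border pairs. Repeat the argument with the vertical segment from $(x,e)$ to $(h,e)$. It shows that at least $(q-i)r$ vertices below $(x,e)$ lie outside $R_w^\circ$. Consequently
\[ir+1\le x\le h-(q-i)r=(i+1)r-1.\]

This is impossible for $r=1$. For $r\ge2$, row $x$ is not divisible by $r$, so the crossed edge is a jump. Either $x=ir+1$ and the jump leads upwards, or $x=(i+1)r-1$ and it leads downwards. In the first case there are only $ir$ vertices above $(x,e)$, and in the second there are only $(q-i)r$ below it. Either way the other end of the jump lies outside $R_w^\circ$. As $e<c$, this is a contradiction. \hfill$\diamond$

\smallskip
Let the ends $u,u'$ of $P$ have colors $i<i'$. We choose a root $w$ that lies strictly between them, belongs to a border pair, and is not in the set $F_j$ containing $P$.
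\begin{itemize}
\item If $u$ is not the last root of color $i$, take that last root.
\item Otherwise, if $u'$ is not the first root of color $i'$, take that first root.
\item Otherwise $i'\ge i+2$, because $P$ is bad. At least one of the first and the last root of color $i+1$ is outside $F_j$, and we take it.
\end{itemize}
Then $w\in V(G_{c-1})$, and the ends of $R_w$ and $P$ alternate on the boundary of the rectangle of $G_c$. By the claim, the two paths share a vertex. But they lie in disjoint sets, a contradiction.
\end{proof}

\section{Excluding segregated grids}\label{sec:grid}

Throughout this section we put
\[m=6qk,\qquad z=qm,\qquad n=4z=24q^2k.\]

\subsection{Rooting a grid}

The reduction at the start of the next proof follows the method of \cite{RS13,MSW}. The greedy choice of colors at its end is taken from \cite{PTW}.

\begin{lemma}\label{lem:root}
Let $Z\subseteq V(G)$ consist of $m$ vertices of each of $q$ types, and let $Z$ be attached to a model $\X$ of the $(n\times n)$-grid. Then there are a model of the $(qk\times qk)$-grid in $G-Z$ and distinct $u_1,\dots,u_{qk}\in Z$ such that
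\begin{itemize}
\item $u_j$ has a neighbor in the $j$th branch set of the first column, and
\item the vertices $u_j$ of each type have $k$ consecutive indices.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$. Call a separation $(C,D)$ \emph{tight} if it has order $z$, points to $\X$, and has $Z\subseteq C$. For example, $(Z,V(G))$ is tight. Choose a tight separation $(A,B)$ with $A$ maximal, and put $S=A\cap B$ and $U=B\setminus A$.

Let $(C,D)$ be tight. Some row avoids both $S$ and $C\cap D$, so $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$ both point to $\X$. Their orders are at least $z$ and sum to $2z$, so both are tight. By maximality,
\begin{equation}\label{eq:closure}
C\subseteq A\quad\text{for every tight separation }(C,D).
\end{equation}

\textbf{Removing superfluous edges.}
Let $e$ be an edge with an end in $U$. If $e$ does not join two distinct branch sets, contract it. If it joins two branch sets that are not neighbors in the grid, delete it. The model survives either operation.

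Suppose that afterwards a separation $(C,D)$ of order less than $z$ shows that $Z$ is not attached. After a contraction, undo the contraction. After a deletion, $e$ must join $C\setminus D$ to $D\setminus C$, and we add its second end to $C$. Either way we obtain a tight separation of $G$ with both ends of $e$ in its first side, contrary to \eqref{eq:closure}.

So induction applies. Its outcome lifts to $G$ as in Case~2 of the proof of Theorem~\ref{thm:route}. We may therefore assume that every edge with an end in $U$ joins two branch sets that are neighbors in the grid.

In particular, every branch set meeting $U$ is a single vertex, and all other branch sets lie in $A$. The \emph{position} of a vertex is the grid vertex whose branch set contains it. Each vertex of $S$ has a neighbor in $U$, since otherwise we could remove it from $B$ and lower the order. So each vertex of $S$ has a position.

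\textbf{Choosing a strip.}
At least $n-z\ge12q^2k$ columns avoid $S$, and these lie in $U$. Divide the first $12q^2k$ of them into $6q$ consecutive groups of $2qk$. The \emph{strip} of a group consists of all positions from its first column to its last. The strips are disjoint, so we can fix a group whose strip contains the positions of at most $z/(6q)=qk$ vertices of $S$. Let $L$ and $R$ be its first and last columns.

Call a row \emph{intact} if all its branch sets in the strip lie in $U$. If a row is not intact, follow it from $L$ to the first branch set that lies in $A$. This branch set has a neighbor in $U$, and so contains a vertex of $S$. Hence at most $qk$ rows are not intact. Let $M\subseteq G[U]$ be formed by the columns of the group and by the parts of the intact rows in the strip.

\textbf{Linking $Z$ to the strip.}
Every separation $(C,D)$ of order less than $z$ with $L\cup R\subseteq D$ points to $\X$, because some row avoids $C\cap D$ and meets $L$. By Menger's Theorem there are therefore $z$ disjoint paths from $Z$ to $L\cup R$, each meeting $L\cup R$ only at its end. Since $|S|=z$, each path has exactly one vertex in $S$ and continues in $U$ from there. We discard
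\begin{itemize}
\item the at most $qk$ paths whose vertex in $S$ has its position in the strip,
\item the at most $2qk$ paths that end in a row that is not intact, and
\item the at most $2qk$ paths that end in one of the first $qk$ intact rows.
\end{itemize}
At least $qk$ paths of each type remain. From its vertex in $S$ onwards, a remaining path moves between neighboring positions. It can enter the strip only through $L\cup R$, so it meets $M$ only in its last vertex.

\textbf{Building the grid.}
Number the columns of the group from $1$ to $2qk$. For $j\in[qk]$, let $Q_j\subseteq M$ run up column $j$ to the $j$th intact row, along that row to column $2qk+1-j$, and down that column. These paths are disjoint.

Each intact row below the first $qk$ has two \emph{halves} in $M$. One runs from $L$ to column $qk$, and the other from $R$ to column $qk+1$. Each half meets $Q_1,\dots,Q_{qk}$ in this order, and all $Q_j$ meet the halves in the same order. Thus any $qk$ halves, together with the paths $Q_j$, contain a subdivided $(qk\times qk)$-grid whose first column lies on $Q_1$.

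The remaining paths end at the first vertices of distinct halves. Traverse $Q_1$ in $q$ stages. End a stage as soon as it has met $k$ paths of one type that was not selected earlier, and select that type and these paths. A stage passes at most $k-1$ paths of any other unselected type, so all $q$ stages can be completed. Take the grid given by the $qk$ selected halves. Add each selected path, without its first vertex, to the branch set where it ends. This proves the lemma.
\end{proof}

\subsection{Locating the grid}

A set $W$ is \emph{well-linked} if every separation $(A,B)$ has order at least $\min\{|W\cap A|,|W\cap B|\}$. Put $\theta=3f(n)+1$, and note that $\theta>2z$.

In a graph of treewidth $w$, every set $W$ admits a separation $(A,B)$ of order at most $w+1$ with $|W\setminus A|,|W\setminus B|\le\frac23|W|$ \cite{RS2}. Hence a well-linked set of size $\theta$ forces treewidth at least $f(n)$.

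The next lemma finds a grid near $W$ by deleting irrelevant vertices, in the spirit of \cite{KTW}.

\begin{lemma}\label{lem:locate}
Let $W,Z\subseteq V(G)$ with $|W|=\theta$ and $|Z|=z$. Suppose that $W$ is well-linked, and that every separation $(A,B)$ with $Z\subseteq A$ has order at least $\min\{z,|W\cap B|\}$. Then $Z$ is attached to a model of the $(n\times n)$-grid in some subgraph of $G$ containing $Z$.
\end{lemma}

\begin{proof}
Pass to a minimal induced subgraph that contains $W\cup Z$ and satisfies both hypotheses, and call it $G$. It has a model $\X$ of the $(n\times n)$-grid. Suppose that a separation $(A_0,B_0)$ of order less than $z$, with $Z\subseteq A_0$, points to $\X$. Then $|W\cap B_0|<z$. So $(A_0\cup W,B_0)$ has order less than $2z$ and points to $\X$ as well.

Among the separations $(A,B)$ that point to $\X$ and have $W\cup Z\subseteq A$, choose one of minimum order and, subject to this, with $A$ maximal. Put $S=A\cap B$ and pick $v\in B\setminus A$. We show that $G-v$ satisfies both hypotheses, which contradicts minimality.

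Let $(C,D)$ be a separation of $G-v$ and put $K=B\cap C\cap D$. Suppose first that $|K|<\min\{|S\cap C|,|S\cap D|\}$. Then $S\cup K\cup\{v\}$ has fewer than $4z=n$ vertices, so some row avoids it. This row lies in $B\setminus A$ and, by symmetry, we may assume that it lies in $D\setminus C$. The separation
\[\bigl(A\cup C\cup\{v\},\ (B\cap D)\cup\{v\}\bigr)\]
of $G$ then points to $\X$. Its order is $|S\setminus C|+|K|+1\le|S|$, and its first side properly contains $A$. This contradicts the choice of $(A,B)$.

Hence $|K|\ge|S\cap C|$ or $|K|\ge|S\cap D|$. In the first case, $(C',D')=(A\cap C,B\cup D)$ is a separation of $G$ of order
\[|S\cap C|+|(C\cap D)\setminus B|\le|C\cap D|.\]
In the second case, $(C',D')=(B\cup C,A\cap D)$ has order at most $|C\cap D|$ by symmetry. In both cases $C\cap(W\cup Z)\subseteq C'$ and $D\cap(W\cup Z)\subseteq D'$. So the hypotheses for $(C',D')$ imply those for $(C,D)$.
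\end{proof}

\subsection{From the local to the global statement}

The last step is the usual recursive construction of a tree-decomposition \cite{RS13,PTW}.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Only the upper bound remains. Let $(G,\chi)$ have no $(q,k)$-segregated grid as a colorful minor. We prove the following by induction on $|V(G)|$.
\begin{quote}
For every $W\subseteq V(G)$ with $|W|\le\theta$ there is a modulator $X\supseteq W$ whose torso has a tree-decomposition in which all bags have fewer than $2\theta$ vertices and some bag contains $W$.
\end{quote}
This gives torso treewidth at most $2\theta-2=6f(n)$. If $|V(G)|\le\theta$, take $X=V(G)$. Otherwise enlarge $W$ so that $|W|=\theta$.

\textbf{Case 1:} $W$ is not well-linked.

Take a separation $(A,B)$ witnessing this, and put $S=A\cap B$. Both $A$ and $B$ are proper subsets of $V(G)$. The sets $W_A=(W\cap A)\cup S$ and $W_B=(W\cap B)\cup S$ have fewer than $\theta$ vertices. Induction applied to $G[A]$ with $W_A$, and to $G[B]$ with $W_B$, gives modulators $X_A$ and $X_B$.

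Then $X_A\cup X_B$ is a modulator of $(G,\chi)$, and its torso is the union of the two torsos. Join the two decompositions by a new bag $W\cup S$, adjacent to the bags containing $W_A$ and $W_B$.

\textbf{Case 2:} $W$ is well-linked.

Add $m$ terminals of each color. Let $G'$ be the resulting graph and $Z$ its set of terminals. The set $W$ is well-linked in $G'$. If the second hypothesis of Lemma~\ref{lem:locate} held too, then Lemma~\ref{lem:root} would give a $(q,k)$-segregated grid as a colorful minor of $(G,\chi)$.

So $G'$ has a separation $(A',B')$ with $Z\subseteq A'$ and order less than $\min\{z,|W\cap B'|\}$. As $W$ is well-linked, $|W\cap A'|<z$. Some terminal lies in $A'\setminus B'$, so $B'\setminus A'$ is restricted.

Put $A=A'\setminus Z$ and $S=A\cap B'$. Then $A\ne V(G)$, and $W_A=(W\cap A)\cup S$ has fewer than $2z<\theta$ vertices. Induction applied to $G[A]$ with $W_A$ gives a modulator $X_A$. Put $X=X_A\cup W$.

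Each component of $G-X$ is either a component of $G[A]-X_A$, or a subset of $B'\setminus A'$ with all its neighbors in $W\cup S$. So $X$ is a modulator. Attach a new bag $W\cup S$ to the bag containing $W_A$. This gives the required decomposition of $\torso(G,X)$.
\end{proof}

\section{Conclusion}\label{sec:end}

For $q\ge3$, Corollary~\ref{cor:rc} confines $\rc(q,t)$ to an interval of length $q+1$. We have not determined its exact value, and for small $t$ the gap is a constant factor, equal to two when $t=2$. Our upper bound spends $t$ terminals on each color, while the construction lets consecutive colors share a path. We expect the lower bound to be closer to the truth. For $q\in\{1,2\}$ the leading coefficient in $t$ remains open.

For segregated grids, the remaining question is whether $q^2k$ can be replaced by $qk$ inside $f$. Our proof spends the additional factor $q$ on sorting the colors along the first column and on finding a strip with few terminals.

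Our results concern the combinatorial bounds. We make no claim about the running times in \cite{PTW}, or about its third theorem, on rainbow grids.

\end{document}
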